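\documentclass[10pt]{amsart}
\usepackage{mathtools,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\IBr}{IBr}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Alp}{Alp}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Spin}{Spin}
\numberwithin{equation}{section}

\title[A short proof of the iBAW condition for types $\mathsf B$ and $\mathsf C$]
{A short proof of the inductive blockwise Alperin weight condition for types
$\mathsf B$ and $\mathsf C$ and the sporadic groups}
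\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zhang's theorem that the finite simple groups of types
$\mathsf B$ and $\mathsf C$ and the sporadic groups satisfy the inductive
blockwise Alperin weight condition at all primes. We start from the numerical
form of Alperin's conjecture, proved in a recent preprint of OpenAI, and recover
the action of automorphisms and the Clifford theory that the inductive condition
requires. The main step uses lower defect groups to show that an $\ell$-group of
automorphisms fixes equally many irreducible Brauer characters and classes of
weights in an $\ell$-block. The prime $2$, even characteristic and the sporadic
groups are then treated without determining any weight and without computation.
At odd primes one further count is needed, and it follows from published results
on stabilisers.
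\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $\ell$ and an $\ell$-block $b$ of a finite group. Alperin
\cite{Alp} conjectured that the set $\IBr(b)$ of irreducible Brauer characters
of $b$ has the same size as the set $\Alp(b)$ of conjugacy classes of
$b$-weights. For the covering groups of a simple group, Sp\"ath's inductive
blockwise Alperin weight (iBAW) condition \cite[Definition~4.1]{Sp13} asks for
more. There must be a bijection between the two sets that commutes with
automorphisms and respects Clifford theory and block induction in overgroups.
We give a short proof of the following result.

\begin{theorem}[Zhang {\cite[Theorem~1.1]{Zh}}]\label{thm:main}
The iBAW condition holds for the nonabelian finite simple groups of types
$\mathsf B$ and $\mathsf C$ and for the sporadic simple groups, at all primes
dividing their orders.
\end{theorem}

The proof in \cite{Zh} constructs the bijections case by case. For odd primes
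and odd characteristic, it combines Conlon's theorem with work of Li \cite{Li}
and of Feng, C.~Li and J.~Zhang \cite{FLZB}. In even characteristic it uses
generic weights and Jordan reduction. At the prime $2$ it builds on
\cite{FM,FYZ} and uses the classification of radical $2$-subgroups, generalised
Gelfand--Graev characters and character sheaves. The sporadic groups and
$3.\Omega_7(3)$ require tables of weights and computer calculations. Feng and Wu
\cite{FW} have since deduced the stabiliser property for Brauer characters from
the one for ordinary characters at all primes. This shortens the argument for
spin groups, but the bijections must still be constructed in each case.

We argue in the direction opposite to the reduction theorems, starting from the
following equality.

\begin{theorem}[OpenAI {\cite[Theorem~1.1]{OAI}}]\label{thm:num}
For every prime $\ell$ and every $\ell$-block $b$ of a finite group,
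$|\IBr(b)|=|\Alp(b)|$.
\end{theorem}

This is a deep result, at present available as a preprint, and we do not reprove
it. Its proof uses neither the classification of finite simple groups nor an
inductive condition, so there is no circularity. Unlike \cite{Zh}, our argument
therefore gives no independent proof of any case of Alperin's conjecture itself.

Theorem~\ref{thm:num} says nothing about automorphisms, cohomology classes or
blocks of overgroups, and our task is to supply these. Applying it to overgroups
counts orbits, which is not enough. For example, the three transitive
$(C_2\times C_2)$-sets of size two together have the same permutation character
as a regular orbit together with two fixed points. The group $C_2\times C_2$
lies in the outer automorphism group in types $\mathsf B$ and $\mathsf C$
whenever the field size $q$ is an odd square.

Section~\ref{sec:fixed} overcomes this for $\ell$-groups of automorphisms. We
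express the number of invariant Brauer characters through lower defect groups
\cite{Ol}. It is then locally determined, as is the number of invariant weights,
and the chain cancellation of Kn\"orr and Robinson \cite{KR} shows that the two
numbers agree. In Section~\ref{sec:abelian}, Clifford theory extends this to a
signed count that also detects cohomology classes. Section~\ref{sec:BC} applies
the resulting criterion.

Results on the characters and weights of classical groups in nondefining
characteristic enter only when $q$ is an odd square and $\ell\nmid2q$. There we
quote the stabiliser results in Theorem~\ref{thm:stab} and the known cases of
rank at most two, all of which \cite{Zh} also takes from the literature. No
result of \cite{Zh} or \cite{FW} is assumed. The sporadic groups and the groups
over all other fields fall under the following consequence of our criterion,
which also covers groups such as $E_8(q)$.

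\begin{corollary}\label{cor:cyclic}
A nonabelian finite simple group with cyclic outer automorphism group satisfies
iBAW at every prime.
\end{corollary}

\section{Preliminaries}\label{sec:prelim}

We fix a large enough $\ell$-modular system with algebraically closed residue
field $k$, and identify blocks with their idempotents over $k$. Our reference
for block theory is \cite{Nav}. Stabilisers are written as subscripts and fixed
point sets as superscripts.

For finite groups $H\leq Y$ and $a=\sum_y a_yy\in kY$, put
$a_H=\sum_{y\in H}a_yy$. If $Q\leq Y$ is an $\ell$-subgroup, the Brauer map
$\Br_Q(a)=a_{C_Y(Q)}$ is multiplicative on the elements that commute with $Q$.
Let $a$ be such an element and $N=N_Y(Q)$. An orbit of $Q$ acting by conjugation
on $N\setminus C_Y(Q)$ lies in one coset of $Q$ and has length divisible by
$\ell$. Hence
\begin{equation}\label{eq:trunc}
 a_N\text{ and }\Br_Q(a)\text{ have the same image in }k[N/Q].
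\end{equation}

A \emph{weight} of $Y$ is a pair $(Q,\theta)$, where $Q$ is an $\ell$-subgroup
and $\theta\in\IBr(N_Y(Q)/Q)$ lies in a block of defect zero. This forces
$O_\ell(Y)\leq Q$. We also regard $\theta$ as a character of $N_Y(Q)$. The
weight \emph{belongs to} a central idempotent $e$ of $kY$ if $\Br_Q(e)$, or
equivalently $e_{N_Y(Q)}$, acts as the identity on a module affording $\theta$.
When $e$ is a block, this is the usual condition on block induction. Write
$\Alp(Y,e)$ for the set of $Y$-classes of weights belonging to $e$, and
$\IBr(Y,e)$ for the set of irreducible Brauer characters in the blocks of $e$.
We allow $e=0$.

\begin{lemma}\label{lem:quot}
Let $Q\leq D$ be $\ell$-subgroups of $Y$ with $N_Y(D)\leq N=N_Y(Q)$, and let
$\bar e$ be the image of $e_N$ in $k[N/Q]$. Then $\bar e$ is a central
idempotent, and $(D,\psi)$ is a weight of $Y$ belonging to $e$ if and only if
$(D/Q,\psi)$ is a weight of $N/Q$ belonging to $\bar e$.
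\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:trunc}. The group $N_Y(D)$ is the full
preimage of $N_{N/Q}(D/Q)$, so $e_{N_Y(D)}$ maps to $\bar e_{N_{N/Q}(D/Q)}$.
This gives the second.
\end{proof}

Let $b$ be a block of $G$. A \emph{point} of $b$ will mean an element of
$\IBr(b)$ or of $\Alp(b)$. We represent $\varphi\in\IBr(b)$ by the pair
$(1,\varphi)$, so that every point $x$ is represented by a pair $(Q,\theta)$
with $\theta\in\IBr(N_G(Q))$. If $G\unlhd A$, then $A_x=GN_A(Q)_\theta$. A
projective representation of $N_A(Q)_\theta$ associated with $\theta$
\cite[Chapter~8]{Nav} has a factor set on $N_A(Q)_\theta/N_G(Q)\cong A_x/G$. We
denote its class by
\[
 \alpha_x\in H^2(A_x/G,k^\times).
\]

Suppose that $A$ fixes both $\varphi\in\IBr(b)$ and the class of a $b$-weight
$(Q,\theta)$, and put $H=N_A(Q)$. The block isomorphism of modular character
triples
\begin{equation}\label{eq:triple}
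 (A,G,\varphi)\succeq_b(H,N_G(Q),\theta)
\end{equation}
then has the following description \cite[Definition~3.4, Lemmas~3.3
and~3.5]{MRR}. There are projective representations $\mathcal P$ of $A$ and
$\mathcal P'$ of $H$, associated with $\varphi$ and $\theta$, such that:
\begin{enumerate}
\item their factor sets on $A/G\cong H/N_G(Q)$ coincide;
\item for every sum $z$ of a $G$-conjugacy class of elements of $A$, the scalar
matrices $\mathcal P(z)$ and $\mathcal P'(z_H)$ are given by the same scalar.
\end{enumerate}
The usual requirement on $C_A(G)$ is the case of (2) for classes of size one.
The required inclusions of centralisers in $H$ hold because $Q$ lies in every
defect group of the block of $\theta$.

Call a block $b$ of a quasisimple group $G$ \emph{good} if there is an
$\Aut(G)_b$-equivariant bijection $\IBr(b)\to\Alp(b)$ such that each $\varphi$
and its image satisfy \eqref{eq:triple} for some finite group $A\unrhd G$
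inducing $\Aut(G)_\varphi$ on $G$. By the butterfly theorem
\cite[Theorem~3.5]{Sp17}, the choice of $A$ is immaterial. Call $b$
\emph{faithful} if it lies over a faithful character of $Z(G)$. We use the
inductive condition in the following standard form.

\begin{theorem}[{\cite[Theorem~4.4]{Sp17}, \cite[Lemma~3.3]{KS}}]\label{thm:iBAW}
A nonabelian simple group $S$ satisfies iBAW at $\ell$ if all faithful
$\ell$-blocks are good for every quasisimple group $G$ such that
$G/Z(G)\cong S$ and $Z(G)$ is cyclic of order prime to $\ell$.
\end{theorem}

When $A/G$ is abelian, condition (2) can always be arranged. The idea is that of
Dade's ramification group \cite{Da}, which also underlies the criteria in
\cite{KS,BS}.

\begin{lemma}\label{lem:dade}
In the situation of \eqref{eq:triple}, let $x$ be the class of $(Q,\theta)$. If
$A/G$ is abelian and $\alpha_\varphi=\alpha_x$, then \eqref{eq:triple} holds.
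\end{lemma}

\begin{proof}
Choose $\mathcal P$ and $\mathcal P'$ with the same factor set $\alpha$. For
$u\in A/G$, let $Z_u$ be the span of the $G$-class sums in the coset $u$. For
$z\in Z_u$, let $\lambda(z)$ and $\lambda'(z)$ be the scalars given by
$\mathcal P(z)$ and $\mathcal P'(z_H)$. As $\mathcal P'$ is constant on cosets
of $Q$, \eqref{eq:trunc} gives $\mathcal P'(z_H)=\mathcal P'(\Br_Q(z))$. Hence
\[
 \lambda(z)\lambda(w)=\alpha(u,v)\lambda(zw),\qquad
 \lambda'(z)\lambda'(w)=\alpha(u,v)\lambda'(zw)
 \qquad(z\in Z_u,\ w\in Z_v).
\]
On $Z_1=Z(kG)$ both maps are the central character of $b$. If $u$ has order $n$
and $z\in Z_u$, then $z^n\in Z_1$, and so $\lambda(z)^n=\lambda'(z)^n$. Thus the
linear forms $\lambda$ and $\lambda'$ have the same kernel on each $Z_u$.

Let $R$ be the set of $u$ with $\lambda(Z_u)\neq0$. For $u\in R$ we have
$\lambda'=\kappa(u)\lambda$ on $Z_u$, with $\kappa(u)\in k^\times$. By the
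displayed formulas, $R$ is a subgroup and $\kappa$ is a homomorphism. Since
$A/G$ is abelian and $k^\times$ is divisible, $\kappa$ extends to $A/G$. Then
$\kappa\mathcal P$ and $\mathcal P'$ satisfy (1) and (2).
\end{proof}

\section{Fixed points of $\ell$-groups}\label{sec:fixed}

In this section $G\unlhd Y$ are finite groups, $Y/G$ is an $\ell$-group, and $e$
is a central idempotent of $kY$. Since $e$ is supported on $\ell$-regular
elements, it lies in $kG$. We prove the following.

\begin{theorem}\label{thm:fixed}
We have $|\IBr(G,e)^Y|=|\Alp(G,e)^Y|$.
\end{theorem}

In view of Lemma~\ref{lem:W}, this is a conjecture of Navarro. Mart\'inez, Rizo
and Rossi \cite[Conjecture~A]{MRR} derived it from the inductive condition for
simple groups, whereas we shall use it to prove that condition. Boltje, Bouc and
Y{\i}lmaz \cite{BBY} have used chains to obtain a different, functorial
refinement of the numerical conjecture.

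\subsection{Two local formulas}

Recall that the defect groups of a conjugacy class are the Sylow
$\ell$-subgroups of the centralisers of its elements. For an $\ell$-subgroup
$D\leq Y$, let $L_D$ be the $k$-span of the sums of those $\ell$-regular classes
of $N_Y(D)$ that have defect group $D$. Put
\[
 m_D(Y,e)=\dim_k\Br_D(e)L_D,\qquad
 w_D(Y,e)=\#\{\text{weights }(D,\psi)\text{ of }Y\text{ belonging to }e\}.
\]
The first number is a lower defect group multiplicity for the trivial section
\cite{Ol}. \emph{Both numbers depend only on $D$, $N_Y(D)$ and $\Br_D(e)$.} Set
\[
 M(Y,G,e)=\sum_Dm_D(Y,e),\qquad W(Y,G,e)=\sum_Dw_D(Y,e),
\]
where $D$ runs over the $\ell$-subgroups with $DG=Y$, up to $Y$-conjugacy.

\begin{lemma}\label{lem:M}
We have $|\IBr(G,e)^Y|=M(Y,G,e)$.
\end{lemma}

\begin{proof}
Put $P=Y/G$, and let $L\subseteq Z(kG)$ be the $kP$-module spanned by the
$\ell$-regular class sums. Consider its Brauer quotient
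\[
 L(P)=L^P\Big/\sum_{P'<P}\Tr_{P'}^P(L^{P'}).
\]
If $P$ permutes a basis of $L$, the fixed basis elements give a basis of $L(P)$.
We compute the rank of multiplication by $e$ on $L(P)$ from two such bases.

For $\varphi\in\IBr(G)$, let $z_\varphi\in L$ be the reduction of
$\sum_g\varphi(g^{-1})g$, summed over the $\ell$-regular $g\in G$. The
irreducible Brauer characters remain linearly independent over $k$
\cite[Theorem~1.19 and Lemma~2.4]{Nav}, so the $z_\varphi$ form a basis of $L$
permuted by $P$. Since Cartan matrices are nonsingular, $\varphi$ extended by
zero is a linear combination of the projective characters of its block, and
hence of the ordinary characters of that block. Therefore $ez_\varphi=z_\varphi$
if $\varphi\in\IBr(G,e)$, and $ez_\varphi=0$ otherwise. So $eL\subseteq L$, and
$e$ has rank $|\IBr(G,e)^Y|$ on $L(P)$.

Now use the class sums. Every $\ell$-regular element $g\in Y$ lies in $G$. Its
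$G$-class is $Y$-stable exactly when $C_Y(g)G=Y$, that is, when a defect group
$D$ of its $Y$-class satisfies $DG=Y$. The sums of these classes give a basis of
$L(P)$. For each $D$, the class sums of $Y$ with a defect group contained in $D$
span an ideal of $Z(kY)$. Hence, if we group the basis by defect groups and
order these by size, $e$ acts by a block triangular matrix. This matrix is
idempotent, so its rank is the sum of the ranks of its diagonal blocks.

The map $\Br_D$ kills the class sums with defect group properly contained in
$D$. It maps those with defect group $D$ bijectively to the class sums of
$N_Y(D)$ with defect group $D$ \cite[Theorem~4.16]{Nav}. Being multiplicative,
it identifies the diagonal block at $D$ with the action of $\Br_D(e)$ on $L_D$,
which has rank $m_D(Y,e)$.
\end{proof}

The next lemma is a counting form of the Dade--Glauberman--Nagao correspondence
(compare \cite[Section~4]{NT}).

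\begin{lemma}\label{lem:W}
We have $|\Alp(G,e)^Y|=W(Y,G,e)$.
\end{lemma}

\begin{proof}
Fix an $\ell$-subgroup $Q\leq G$ and put $N=N_Y(Q)$. We compare the contribution
of the weights $(Q,\theta)$ of $G$ to the left side with that of the weights
$(D,\psi)$ of $Y$ with $D\cap G=Q$ to the right side. Both vanish unless $NG=Y$,
so assume this. Then the $G$-class and the $Y$-class of $Q$ coincide. Put
$\bar N=N/Q$ and $\bar K=N_G(Q)/Q$, and let $\bar e\in k\bar K$ be as in
Lemma~\ref{lem:quot}.

The first contribution is the number of $\bar N$-stable blocks of defect zero of
$\bar K$ in $\bar e$. As $\bar N/\bar K$ is an $\ell$-group, the blocks of
$\bar N$ are the orbit sums of blocks of $\bar K$. By \cite[Theorems~9.14
and~9.17]{Nav}, the stable blocks of defect zero of $\bar K$ are exactly the
blocks of $\bar N$ whose defect groups are complements to $\bar K$.

If $D\cap G=Q$, then $N_Y(D)\leq N$. By Lemma~\ref{lem:quot}, the second
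contribution is therefore the number of $\bar N$-classes of weights
$(\bar D,\psi)$ belonging to $\bar e$ in which $\bar D$ is a complement to
$\bar K$. For such a complement,
$N_{\bar N}(\bar D)=\bar D\times C_{\bar K}(\bar D)$. So the weights
$(\bar D,\psi)$ correspond to the blocks of $N_{\bar N}(\bar D)$ with defect
group $\bar D$. By Brauer's first main theorem, block induction matches these
with the blocks of $\bar N$ with defect group $\bar D$. Hence the two
contributions agree.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fixed}}

\begin{proof}
We show that $M(Y,G,e)=W(Y,G,e)$ by induction on $|Y|$. If $Y=G$, this follows
from Theorem~\ref{thm:num} and the two lemmas. Assume that $Y\neq G$.

Suppose first that $Q=O_\ell(Y)\neq1$. By Lemma~\ref{lem:M} and Green's theorem
\cite[Theorem~8.11]{Nav}, $M(Y,G,e)$ counts the characters in $\IBr(Y,e)$ that
restrict irreducibly to $G$. Since $Q$ acts trivially on simple $kY$-modules,
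$M(Y,G,e)=M(Y/Q,GQ/Q,\bar e)$. The same equality holds for $W$ by
Lemma~\ref{lem:quot}, and induction applies.

Now let $O_\ell(Y)=1$. For a chain $c=(1=Q_0<Q_1<\dots<Q_n)$ of $\ell$-subgroups
of $Y$, put $|c|=n$ and $e_c=\Br_{Q_n}(e)$. Then $e_c$ is a central idempotent
of $kY_c$. Let $\mathcal X$ be the set of pairs $(c,D)$ in which $D\leq Y_c$ is
an $\ell$-subgroup with $DG=Y$. We claim that
\begin{equation}\label{eq:cancel}
 \sum_{(c,D)\in\mathcal X/Y}(-1)^{|c|}
 \bigl(m_D(Y_c,e_c)-w_D(Y_c,e_c)\bigr)=0 .
\end{equation}
The bracket depends only on $D$, on the stabiliser $Y_c\cap N_Y(D)$ of the pair,
and on $\Br_D(e_c)=\Br_{Q_nD}(e)$. As $Y\neq G$, we have $D\neq1$, so there is a
largest $i$ with $D\not\leq Q_i$. If $i<n$ and $Q_{i+1}=Q_iD$, delete $Q_{i+1}$
from $c$. Otherwise insert $Q_iD$ directly after $Q_i$. This defines a
$Y$-equivariant involution of $\mathcal X$. It changes $|c|$ by one and
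preserves $D$, the stabiliser of the pair, and the product of $D$ with the last
term of the chain. This proves \eqref{eq:cancel}.

Group the terms of \eqref{eq:cancel} by the $Y$-class of $c$. Only chains with
$Y_cG=Y$ occur, and such a chain contributes
\[
 (-1)^{|c|}\bigl(M(Y_c,G\cap Y_c,e_c)-W(Y_c,G\cap Y_c,e_c)\bigr).
\]
If $|c|>0$, then $Y_c\leq N_Y(Q_1)<Y$, and this vanishes by induction. The
contribution $M(Y,G,e)-W(Y,G,e)$ of the trivial chain must therefore vanish too.
\end{proof}

\section{Abelian outer automorphism groups}\label{sec:abelian}

This section establishes the criterion from which Theorem~\ref{thm:main} will
follow.

\begin{theorem}\label{thm:crit}
Let $G$ be a quasisimple group with $\Out(G)$ abelian. An $\ell$-block $b$ of
$G$ is good in each of the following cases.
\begin{enumerate}
\item[(a)] Every point of $b$ has cyclic stabiliser in $\Out(G)$.
\item[(b)] The group $G$ is simple, $\Out(G)=\langle\delta\rangle\times E$ with
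$\delta$ of order $2$ and $E$ cyclic, and either $\ell=2$ or every point $x$ of
$b$ satisfies
\begin{equation}\label{eq:F}
 \text{if }\sigma\in E\text{ and }\delta\sigma\text{ fixes }x,
 \text{ then }\delta\text{ fixes }x.
\end{equation}
\end{enumerate}
\end{theorem}

\subsection{Signed fixed point counts}

In this subsection $G\unlhd A$ are any finite groups such that $A/G$ embeds in
$C_2\times C_m$ for some $m$, and $b$ is an $A$-stable block of $G$.

For a finite abelian group $U$, a class in $H^2(U,k^\times)$ represented by
$\alpha$ is determined by the alternating bicharacter
$(g,h)\mapsto\alpha(g,h)/\alpha(h,g)$. Write $\beta_x$ for the bicharacter of
$\alpha_x$. A subgroup $U\leq A/G$ is cyclic or of the form $C_2\times C_d$. It
therefore has at most one nontrivial alternating bicharacter, which takes the
values $\pm1$, and it has none if $U$ is cyclic or $\ell=2$.

For a point $x$ fixed by $U$, let $\varepsilon_x(U)$ be the integer $1$ if
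$\beta_x$ is trivial on $U$, and $-1$ otherwise. For $\Omega=\IBr(b)$ or
$\Omega=\Alp(b)$, put
\[
 s_\Omega(U)=\sum_{x\in\Omega^U}\varepsilon_x(U).
\]

\begin{proposition}\label{prop:signed}
We have $s_{\IBr(b)}(U)=s_{\Alp(b)}(U)$ for every $U\leq A/G$.
\end{proposition}

\begin{proof}
We use induction on $|U|$. Write $U=P\times C$, where $P$ is an $\ell$-group and
$C$ an $\ell'$-group, and let $K$ be the preimage of $C$ in $A$. Put
$\Omega_K=\IBr(K,b)$ if $\Omega=\IBr(b)$, and $\Omega_K=\Alp(K,b)$ if
$\Omega=\Alp(b)$. By Theorem~\ref{thm:fixed}, applied to $K$ and the preimage of
$U$, the number $|\Omega_K^P|$ is the same in both cases. We compute it by
Clifford theory.

Since $K/G$ is an $\ell'$-group, every $\ell$-subgroup $Q$ of $K$ lies in $G$,
and a simple module of $N_K(Q)/Q$ is projective exactly when its constituents on
$N_G(Q)/Q$ are. So in both cases restriction maps $\Omega_K$ onto the set of
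$C$-orbits on $\Omega$. If $(Q,\theta)$ represents $x\in\Omega$, the fibre over
the orbit of $x$ is $\IBr(N_K(Q)\mid\theta)$. Its size $r_x$ is the number of
simple modules of a twisted group algebra of $C_x$, namely the order of the
radical of $\beta_x$ on $C_x$. For $g\in C_x$, the map
$h\mapsto\varepsilon_x(\langle g,h\rangle)$ is a homomorphism $C_x\to\{\pm1\}$,
and it is trivial exactly when $g$ lies in this radical. Hence
\[
 |C_x|\,r_x=\sum_{g,h\in C_x}\varepsilon_x(\langle g,h\rangle).
\]

A $P$-stable $C$-orbit on $\Omega$ has size prime to $\ell$, so it contains a
$P$-fixed point. As $P$ commutes with $C$, it is then fixed pointwise. Likewise,
the $\ell'$-group $\Hom(C,k^\times)$ acts transitively on each fibre by
tensoring and commutes with $P$, so $P$ fixes every stable fibre pointwise.
Finally, $\beta_x$ is trivial when one argument is an $\ell$-element, so
$\varepsilon_x(\langle g,h\rangle)=\varepsilon_x(\langle P,g,h\rangle)$ for
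$x\in\Omega^P$. It follows that
\[
 |C|\,|\Omega_K^P|=\sum_{x\in\Omega^P}|C_x|\,r_x
 =\sum_{g,h\in C}s_\Omega(\langle P,g,h\rangle).
\]
By induction, the terms with $\langle g,h\rangle\neq C$ are the same for both
choices of $\Omega$. Since $C$ is generated by two elements, the remaining terms
add up to a positive multiple of $s_\Omega(U)$, with multiplier independent of
$\Omega$. The result follows.
\end{proof}

\begin{corollary}\label{cor:perm}
An automorphism $a$ of a finite group $G$ that stabilises a block $b$ has
equally many fixed points on $\IBr(b)$ and on $\Alp(b)$.
\end{corollary}

\begin{proof}
Take $A=G\rtimes\langle a\rangle$ and $U=A/G$ in Proposition~\ref{prop:signed}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:crit}}

\begin{proof}
(a) A cyclic subgroup of $\Out(G)_b$ has equally many fixed points on $\IBr(b)$
and $\Alp(b)$ by Corollary~\ref{cor:perm}, and a noncyclic subgroup has none on
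either. By Burnside's theorem on marks, there is an equivariant bijection. Given
$\varphi\in\IBr(b)$, choose $a\in\Aut(G)$ whose image generates
$\Out(G)_\varphi$, and put $A=G\rtimes\langle a\rangle$. Then $A$ induces
$\Aut(G)_\varphi$ and $H^2(A/G,k^\times)=1$, so Lemma~\ref{lem:dade} gives
\eqref{eq:triple}.

(b) Put $A=\Aut(G)_b$, and let $\Omega$ be $\IBr(b)$ or $\Alp(b)$. We first show
that $|\Omega^U|$ is independent of the choice of $\Omega$ for all $U\leq A/G$.
If $\ell=2$ or $U$ is cyclic, then $|\Omega^U|=s_\Omega(U)$ and
Proposition~\ref{prop:signed} applies. Otherwise $U$ does not embed in $E$, so
$U=\langle\delta,\sigma\rangle$ for some $\sigma\in E$. Then
$\Omega^U=\Omega^{\langle\delta\sigma\rangle}$ by \eqref{eq:F}, and we are back
in the cyclic case.

Let $n^\pm_\Omega(U)$ be the number of $x\in\Omega$ with stabiliser exactly $U$
and $\varepsilon_x(U)=\pm1$. We show by descending induction on $U$ that these
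numbers are also independent of $\Omega$. If $x$ has stabiliser $U'>U$, then
$U'$ and $\varepsilon_x(U')$ determine $\beta_x$, and hence $\varepsilon_x(U)$.
By induction, such points contribute the same amount to $|\Omega^U|$, and the
same amount to $s_\Omega(U)$, for both choices of $\Omega$. Subtracting these
contributions leaves $n^+_\Omega(U)+n^-_\Omega(U)$ and
$n^+_\Omega(U)-n^-_\Omega(U)$, which proves the claim.

Since $A/G$ is abelian, the stabiliser and the sign are constant on each orbit.
Matching orbits with the same stabiliser and sign gives an $A$-equivariant
bijection $\varphi\mapsto x$ with $\alpha_\varphi=\alpha_x$. Now apply
Lemma~\ref{lem:dade} to $A_\varphi$.
\end{proof}

\begin{remark}
For odd $\ell$, the signed counts alone do not suffice in (b). They do not
distinguish the two $(C_2\times C_2)$-sets in the introduction when the two
fixed points have opposite signs. Condition \eqref{eq:F} removes this ambiguity.
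\end{remark}

\section{Symplectic and odd-dimensional orthogonal groups}\label{sec:BC}

In this section $q=p^f$ with $p$ an odd prime and $f$ even, and $S$ is
$\PSp_{2n}(q)$ with $n\geq1$ or $\Omega_{2n+1}(q)$ with $n\geq3$.

\begin{theorem}\label{thm:BC}
The group $S$ satisfies iBAW at every prime $\ell$ dividing $|S|$.
\end{theorem}

\subsection{Covering groups and stabilisers}

Let $X$ be $\Sp_{2n}(q)$ or $\Spin_{2n+1}(q)$, so that $S=X/\{\pm1\}$. Let
$\widetilde X$ be the corresponding conformal symplectic or special Clifford
group, and let $E\cong C_f$ be its group of field automorphisms. The multiplier,
or the Clifford norm, is an $E$-equivariant epimorphism
$\mu:\widetilde X\to\mathbb F_q^\times$ with kernel $X$, and $\mu(c)=c^2$ for
scalars $c\in\mathbb F_q^\times$. We have
\[
 \Out(X)=\Out(S)=\langle\delta\rangle\times E,
\]
where the involution $\delta$ is induced by any $t\in\widetilde X$ for which
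$\mu(t)$ is a nonsquare. The Schur multiplier of $S$ has order $2$, except that
for $\PSp_2(9)\cong A_6$ it has order $6$. See \cite[Chapter~24]{MT}.

We quote the following results on stabilisers. Neither depends on an assumption
about decomposition matrices.

\begin{theorem}\label{thm:stab}
Let $n\geq3$. Then $(\widetilde X\rtimes E)_x=\widetilde X_x\rtimes E_x$ in each
of the following cases.
\begin{enumerate}
\item[(i)] $x\in\Irr(X)$ \textup{(}Cabanes and Sp\"ath
\cite[Theorem~3.1]{CS17}, \cite[Theorem~B]{CS19}\textup{)}.
\item[(ii)] $\ell\nmid2q$ and $x$ is an $X$-class of $\ell$-weights of $X$
\textup{(}Li \cite[Lemma~5.5]{Li}, and Feng, C.~Li and J.~Zhang
\cite[Proposition~7.5]{FLZB}\textup{)}.
\end{enumerate}
\end{theorem}

This equality of stabilisers implies \eqref{eq:F}. The irreducible characters of
$S$, and for odd $\ell$ its weights, are identified equivariantly with those of
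$X$ on which $-1$ acts trivially. So they too satisfy \eqref{eq:F} under the
hypotheses of the theorem.

\subsection{Faithful blocks of the double cover}

Faithful blocks need no such input. The obstruction used below is the familiar
one that prevents the existence of a group $2.A_6.2_3$ \cite{Atlas}.

\begin{lemma}\label{lem:faithful}
Let $\ell$ be odd and let $b$ be a faithful $\ell$-block of $X$. Then every
point of $b$ has cyclic stabiliser in $\Out(X)$.
\end{lemma}

\begin{proof}
Write $q=q_0^2$, and let $\sigma$ be the involution in $E$. Every noncyclic
subgroup of $\Out(X)$ contains $\delta\sigma$. Suppose that $\delta\sigma$ fixes
a point represented by $(Q,\theta)$. Then the pair $(Q,\theta)$ itself is fixed
by some $a=t\sigma\in\widetilde X\rtimes E$ with $\mu(t)$ a nonsquare.

Put $c=\mu(t)^{(q_0+1)/2}$. Then $a^2\in\widetilde X$ and $\mu(a^2)=c^2$, so
$y=c^{-1}a^2$ lies in $N_X(Q)$. Also $c^{q_0-1}=\mu(t)^{(q-1)/2}=-1$, and
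therefore $aya^{-1}=-y$. Let $\rho$ afford $\theta$, and choose an invertible
matrix $T$ with $T\rho(g)T^{-1}=\rho(aga^{-1})$ for all $g\in N_X(Q)$. By
Schur's lemma, $T^2$ is a scalar multiple of $\rho(y)$, so $T$ commutes with
$\rho(y)$. But $b$ is faithful, so $T\rho(y)T^{-1}=\rho(-y)=-\rho(y)$. This is a
contradiction.
\end{proof}

\subsection{Brauer characters of the simple group}

The next lemma is a special case of a theorem of Feng and Wu
\cite[Theorem~4.1]{FW}. We include a short proof by permutation modules, in the
spirit of the use of Conlon's theorem in \cite{Zh}.

\begin{lemma}\label{lem:brauer}
If every $\chi\in\Irr(S)$ satisfies \eqref{eq:F}, then so does every
$\varphi\in\IBr(S)$.
\end{lemma}

\begin{proof}
For $\varphi\in\IBr(S)$, the function $g\mapsto\varphi(g_{\ell'})$ is a
generalised character \cite[Lemma~2.15]{Nav}. This gives an
$\Out(S)$-equivariant section of the decomposition map
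$\mathbb Z[\Irr(S)]\to\mathbb Z[\IBr(S)]$. Let $V$ be the Sylow $2$-subgroup of
$\Out(S)$. Then the $\mathbb F_2V$-module $\mathbb F_2[\IBr(S)]$ is a direct
summand of $\mathbb F_2[\Irr(S)]$.

A transitive permutation module of the abelian $2$-group $V$ over $\mathbb F_2$
is indecomposable, and its kernel is the point stabiliser. By the Krull--Schmidt
theorem, each $\varphi\in\IBr(S)$ therefore has $V_\varphi=V_\chi$ for some
$\chi\in\Irr(S)$. If $\delta\sigma$ fixes $\varphi$, then so does its $2$-part,
which lies in $V\cap\delta E$. This element fixes $\chi$, so
$\delta\in V_\chi=V_\varphi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:BC}}

\begin{proof}
If $\ell\nmid2q$ and $n\leq2$, the result is known. For $n=1$ the Sylow
$\ell$-subgroups are cyclic, and blocks with cyclic defect groups at odd primes
satisfy the inductive condition by \cite[Theorem~1.1]{KS}. For $n=2$, the
condition for $\PSp_4(q)$ with $q$ odd is \cite[Theorem~1.1]{LL}. We exclude
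these cases.

Let $G$ be as in Theorem~\ref{thm:iBAW}, and let $b$ be a faithful block of $G$.
We must show that $b$ is good. The group $\Out(G)$ embeds in $\Out(S)$ and so is
abelian.

Suppose that $3$ divides $|Z(G)|$. Then $S\cong A_6$, and $\Out(S)$ has order
$4$ and acts nontrivially on the subgroup of order $3$ of the multiplier
\cite{Atlas}. The stabiliser of $b$ centralises $Z(G)$, so it has order at most
$2$, and Theorem~\ref{thm:crit}(a) applies. If $|Z(G)|=2$, then $G=X$ and $\ell$
is odd, and Theorem~\ref{thm:crit}(a) applies by Lemma~\ref{lem:faithful}.

It remains to treat $G=S$, for which we use Theorem~\ref{thm:crit}(b). If
$\ell=2$, there is nothing to check.

Let $\ell=p$. By Steinberg's theorem, the simple $kX$-modules extend to the
ambient algebraic group, in which $\delta$ is induced by conjugation. So
$\delta$ fixes $\IBr(b)$ pointwise. By Corollary~\ref{cor:perm} and
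Theorem~\ref{thm:num}, it also fixes $\Alp(b)$ pointwise, and \eqref{eq:F}
holds.

Finally, let $\ell\nmid2q$, so that $n\geq3$. Then \eqref{eq:F} holds on
$\IBr(b)$ by Theorem~\ref{thm:stab}(i) and Lemma~\ref{lem:brauer}, and on
$\Alp(b)$ by Theorem~\ref{thm:stab}(ii).
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:cyclic}}

\begin{proof}
If $G$ is quasisimple with $G/Z(G)\cong S$, then $\Out(G)$ embeds in $\Out(S)$.
When $\Out(S)$ is cyclic, every block of $G$ is therefore good by
Theorem~\ref{thm:crit}(a). With Theorem~\ref{thm:iBAW}, this proves
Corollary~\ref{cor:cyclic}.

Let $S$ be as in Theorem~\ref{thm:main}. If $S$ is sporadic, then
$|\Out(S)|\leq2$ \cite{Atlas}. Otherwise $S$ is defined over $\mathbb F_q$ with
$q=p^f$, where we regard $\Sp_4(2)'$ as $\PSp_2(9)$. For $p=2$, the group
$\Out(S)$ is cyclic of order $f$ or $2f$. For odd $p$ it is $C_2\times C_f$,
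which is cyclic when $f$ is odd \cite[Chapter~24]{MT}.
Corollary~\ref{cor:cyclic} covers all these cases, including the exceptional
covering groups of $\Sp_6(2)$ and $\Omega_7(3)$. If $p$ is odd and $f$ is even,
Theorem~\ref{thm:BC} applies, because types $\mathsf B_n$ and $\mathsf C_n$
coincide for $n\leq2$.
\end{proof}

\end{document}
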